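\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,proof}

\newcommand{\PC}{\mathbf{Pr}}
\newcommand{\AND}{\mathbin{\&}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Conjunctive grammars and conjunctive categorial grammars:\\
equivalence without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Kuznetsov and Okhotin
that conjunctive grammars and conjunctive categorial grammars
describe the same languages of non-empty strings.
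The categorial grammar is obtained in one step
from an arbitrary conjunctive grammar:
its primitive categories are interpreted as languages,
and its axioms are all true propositions of a certain shape.
No normal form theorem and no closure property is used.
It is also shown how to make the construction effective.
\end{abstract}

\section{Introduction}

This paper gives a direct proof that grammars with conjunction
can be lexicalized.

A context-free grammar describes a language by rules for combining phrases.
A \emph{categorial grammar}, in the sense of
Ajdukiewicz~\cite{Ajdukiewicz} and Bar-Hillel~\cite{BarHillel},
does so by a lexicon, which tells what each symbol expects to find
on its left and on its right.
By a theorem of Bar-Hillel et al.~\cite{BGS},
the two kinds of description have the same power, up to the empty string.

Both models have been extended with conjunction.
On the context-free side, this led to the \emph{conjunctive grammars}
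of Okhotin~\cite{Okhotin}.
Kuznetsov~\cite{Kuznetsov} translated those in Greibach normal form
into Lambek grammars with conjunction.
Later, Kuznetsov and Okhotin~\cite{KO17,KO24}
introduced \emph{conjunctive categorial grammars}
and proved them equivalent to unrestricted conjunctive grammars.

Their proof rests on two results of Okhotin and Reitwie{\ss}ner~\cite{OR}:
the closure of conjunctive languages under quotient with a symbol,
and the \emph{odd normal form} theorem.
The latter is itself a chain of transformations.
A grammar is brought to the binary normal form,
its phrases are trimmed at either end so that their lengths become odd,
and the unit conjuncts created by trimming are eliminated;
see also the generalization by Mrykhin and Okhotin~\cite{MO}.
Kuznetsov and Okhotin normalize each quotient of the given language,
join and rearrange the resulting grammars, turn their rules into axioms,
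and verify the outcome by analysing the possible forms
of categorial derivations.

In the proof presented here, the given grammar is not transformed at all.
The idea is to delete the first symbol of every phrase.
A concatenation of two phrases $au$ and $bv$ then becomes $u\,b\,v$,
in which the symbol $b$ stands between two shortened phrases
and can take them as its arguments.
A single lemma, proved by a three-case induction,
reduces every derivation to a conjunction of such concatenations.
It applies equally to long rules, $\eps$-rules and cycles of unit rules.
The axioms are chosen to be true under an interpretation,
so there is no need to analyse the form of categorial derivations.

Several ingredients are borrowed.
Exposing a symbol by taking one-symbol quotients of non-terminals
is the classical way to put a context-free grammar
into the operator normal form, see Autebert et al.~\cite{ABB},
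and a two-sided version of this device
underlies the odd normal form~\cite{OR}.
Axioms with one conjunction on each side,
as well as the easy direction of the equivalence,
are taken from Kuznetsov and Okhotin~\cite{KO24}.
The interpretation of categories as languages
goes back to Lambek~\cite{Lambek},
and forming a grammar out of all valid rules of a given shape
is familiar from distributional learning, see Clark et al.~\cite{CEH}.
The contribution of this paper is Lemma~\ref{L:test},
which lets these ideas work together on an unprepared grammar.

The two models are recalled in Section~\ref{S:definitions},
and Section~\ref{S:equivalence} contains the whole proof of their equivalence.
Section~\ref{S:effective} is a supplement, not needed for the theorem,
which shows how to compute the axioms.

\section{Grammars with Conjunction}\label{S:definitions}

As in the paper by Kuznetsov and Okhotin~\cite{KO24},
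both models are presented as logical calculi.
The alphabet $\Sigma$ is finite, $\eps$ is the empty string,
and $\Sigma^+=\Sigma^*-\{\eps\}$.

A \emph{conjunctive grammar} has a finite set $N$ of non-terminals,
an initial symbol $S\in N$, and finitely many rules
$A\to\beta_1\AND\dots\AND\beta_k$,
where $A\in N$, $k\geqslant 1$ and $\beta_i\in(\Sigma\cup N)^*$.
It derives propositions $\alpha(w)$,
with $\alpha\in(\Sigma\cup N)^*$ and $w\in\Sigma^*$,
from the axioms $\eps(\eps)$ and $a(a)$, for $a\in\Sigma$,
by inferences of two kinds.
\[
  \infer{(\beta\gamma)(xy)}{\beta(x) & \gamma(y)}
  \qquad\qquad
  \infer[\quad\text{for a rule } A\to\beta_1\AND\dots\AND\beta_k]
        {A(w)}{\beta_1(w) & \dots & \beta_k(w)}
\]
Let $L(\alpha)$ be the set of all $w$ for which $\alpha(w)$ is derivable.
The grammar describes the language $L(S)$.
The two kinds of inference give the inclusions
\begin{equation}\label{E:closure}
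  L(\beta)L(\gamma)\subseteq L(\beta\gamma),
  \qquad
  L(\beta_1)\cap\dots\cap L(\beta_k)\subseteq L(A).
\end{equation}

A \emph{conjunctive categorial grammar} has a finite set $\PC$
of \emph{primitive categories}, with a target $s\in\PC$.
A \emph{conjunct} is an expression $p_1\wedge\dots\wedge p_k$,
where $k\geqslant 1$ and $p_i\in\PC$; for $k=1$ this is just $p_1$.
\emph{Categories} are built from the primitive ones
by forming $\cC\BS A$ and $A\SL\cC$,
where $A$ is a category and $\cC$ is a conjunct.
The grammar lists finitely many axioms $A(a)$,
with $A$ a category and $a\in\Sigma$,
and derives further propositions as follows.
\[
  \infer{(p_1\wedge\dots\wedge p_k)(v)}{p_1(v) & \dots & p_k(v)}
  \qquad
  \infer{A(uv)}{\cC(u) & (\cC\BS A)(v)}
  \qquad
  \infer{A(vu)}{(A\SL\cC)(v) & \cC(u)}
\]
It describes the set of all $w$ for which $s(w)$ is derivable.
All these strings are non-empty.

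\section{Equivalence of the Two Models}\label{S:equivalence}

\begin{theorem}[{Kuznetsov and Okhotin~\cite[Thm.~1]{KO24}}]\label{T:main}
Let $L\subseteq\Sigma^+$.
Then $L$ has a conjunctive grammar
if and only if it has a conjunctive categorial grammar.
\end{theorem}

The proof uses one lemma, which requires some notation.
Fix any conjunctive grammar.
Let $F$ consist of $\eps$, all non-terminals,
and all substrings of the strings $\beta_i$ occurring in the rules.
This set is finite and closed under taking substrings.
Let $\PC$ consist of $s$ and of the symbols $p_{a,\beta,\gamma}$,
for all $a\in\Sigma$ and all $\beta,\gamma$ with $\beta\gamma\in F$.
Each primitive category is given a language as its \emph{meaning}:
\begin{align*}
  M(s) &= L(S),\\
  M(p_{a,\beta,\gamma}) &=
  \{\,ubv \mid u,v\in\Sigma^*,\ b\in\Sigma,\
      au\in L(\beta),\ bv\in L(\gamma)\,\}.
\end{align*}
For conjuncts, put
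$M(p_1\wedge\dots\wedge p_k)=M(p_1)\cap\dots\cap M(p_k)$.

A \emph{test} is either a conjunct without repeated members,
or the special symbol $\one$, with $M(\one)=\{\eps\}$.
There are finitely many tests.
The symbol $\one$ is only a notation for an absent argument:
both $\one\BS A$ and $A\SL\one$ stand for $A$.

\begin{lemma}\label{L:test}
Let $aw\in L(\alpha)$, where $a\in\Sigma$, $w\in\Sigma^*$ and $\alpha\in F$.
Then there is a test $\cC$ with
\[
  w\in M(\cC)
  \qquad\text{and}\qquad
  a\,M(\cC)\subseteq L(\alpha).
\]
\end{lemma}

\begin{proof}
If $w=\eps$, take $\cC=\one$.
For $w\neq\eps$, use induction on the derivation of $\alpha(aw)$.
This proposition is not an axiom, since $|aw|\geqslant 2$,
and there are three possibilities for the last inference.

\emph{Case 1:} $\alpha=\beta\gamma$,
and the premises are $\beta(au)$ and $\gamma(bv)$,
with $b\in\Sigma$ and $w=ubv$.
Take $\cC=p_{a,\beta,\gamma}$.
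By definition, $w\in M(\cC)$ and $a\,M(\cC)\subseteq L(\beta)L(\gamma)$,
and the latter set is contained in $L(\alpha)$ by~\eqref{E:closure}.

\emph{Case 2:} $\alpha=\beta\gamma$ or $\alpha=\gamma\beta$,
and the premises are $\beta(aw)$ and $\gamma(\eps)$.
Then $L(\beta)\subseteq L(\alpha)$ by~\eqref{E:closure},
so the test given by the induction hypothesis for $\beta(aw)$
also serves for $\alpha(aw)$.

\emph{Case 3:} the premises are $\beta_1(aw),\dots,\beta_k(aw)$,
for a rule $\alpha\to\beta_1\AND\dots\AND\beta_k$.
The induction hypothesis gives tests $\cC_1,\dots,\cC_k$ for these premises.
None of them is $\one$, because $w\neq\eps$.
Let $\cC$ be their conjunction, with repetitions deleted.
Then $w\in M(\cC)$, and
$a\,M(\cC)\subseteq L(\beta_1)\cap\dots\cap L(\beta_k)\subseteq L(\alpha)$
by~\eqref{E:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textbf{The ``if'' part} is a change of notation, as in~\cite{KO24}.
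Given a conjunctive categorial grammar $H$,
let $N$ be the least set that contains the primitive categories of $H$
and the categories in its axioms, and contains $\cC$ and $A$
whenever it contains $\cC\BS A$ or $A\SL\cC$.
This set is finite.
Let $G$ be the conjunctive grammar with non-terminals $N$
and initial symbol $s$, which has a rule $A\to a$ for each axiom $A(a)$,
and all rules
\[
  A\to\cC\,(\cC\BS A),\qquad
  A\to(A\SL\cC)\,\cC,\qquad
  (p_1\wedge\dots\wedge p_k)\to p_1\AND\dots\AND p_k\quad(k\geqslant2)
\]
whose symbols lie in $N$.
In a derivation of $s(w)$ in $H$,
every category results from an axiom by removing denominators,
and every non-primitive conjunct is one of these denominators.
Hence they all lie in $N$, and each step is reproduced by a rule of $G$.
Conversely, every rule of $G$ restates an axiom or an inference of $H$.
By induction on derivations, if $G$ derives $(X_1\dots X_n)(w)$,
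then $w=w_1\dots w_n$, where, for each $i$,
either $X_i=w_i\in\Sigma$ or $H$ derives $X_i(w_i)$.
Thus $G$ and $H$ derive the same propositions $s(w)$.

\textbf{The ``only if'' part.}
Take any conjunctive grammar with $L(S)=L$, and let $\PC$ and $M$ be as above.
Define a conjunctive categorial grammar $H$, with the target $s$,
by including the axiom
\begin{equation}\label{E:axioms}
  \bigl((\cC\BS p)\SL\cD\bigr)(b)
  \qquad\text{whenever}\qquad
  M(\cC)\,b\,M(\cD)\subseteq M(p).
\end{equation}
Here $p\in\PC$, $b\in\Sigma$, and $\cC,\cD$ are tests,
so the set of axioms is finite.

\begin{claim}
For every $p\in\PC$, the grammar $H$ derives $p(w)$
exactly when $w\in M(p)$.
\end{claim}

\emph{Soundness.}
Extend $M$ to all categories by
\[
  M(\cC\BS A)=\{\,v\mid M(\cC)\,v\subseteq M(A)\,\},
  \qquad
  M(A\SL\cC)=\{\,v\mid v\,M(\cC)\subseteq M(A)\,\},
\]
and call a proposition $X(w)$ \emph{true} if $w\in M(X)$.
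The condition in~\eqref{E:axioms} says that the axiom is true,
and the three inference rules preserve truth by the definition of $M$.
So every derivable proposition is true.

\emph{Completeness.}
Let $w\in M(p)$, and use induction on $|w|$, for all $p$ at once.
First, there are an axiom~\eqref{E:axioms} for $p$ and a partition $w=ubv$,
with $u\in M(\cC)$ and $v\in M(\cD)$.
\begin{itemize}
\item
  If $p=p_{a,\beta,\gamma}$, then $w=ubv$,
  with $au\in L(\beta)$ and $bv\in L(\gamma)$.
  Lemma~\ref{L:test} gives tests $\cC$ and $\cD$
  with $u\in M(\cC)$, $v\in M(\cD)$,
  $a\,M(\cC)\subseteq L(\beta)$ and $b\,M(\cD)\subseteq L(\gamma)$.
  The two inclusions imply $M(\cC)\,b\,M(\cD)\subseteq M(p)$.
\item
  If $p=s$, then $w=bv$ for some $b\in\Sigma$, because $\eps\notin L$.
  Lemma~\ref{L:test} gives a test $\cD$
  with $v\in M(\cD)$ and $b\,M(\cD)\subseteq L(S)=M(s)$.
  Take $u=\eps$ and $\cC=\one$.
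\end{itemize}
Both $u$ and $v$ are shorter than $w$.
By the induction hypothesis and the rule for $\wedge$,
the proposition $\cC(u)$ is derivable if $\cC\neq\one$,
and $\cD(v)$ is derivable if $\cD\neq\one$.
Now $p(w)$ is obtained as follows.
\[
  \infer{p(ubv)}{
    \cC(u) &
    \infer{(\cC\BS p)(bv)}{\bigl((\cC\BS p)\SL\cD\bigr)(b) & \cD(v)}}
\]
If either test is $\one$, then its string is empty,
and the corresponding step is omitted.

This proves the claim.
For $p=s$, it states that $H$ describes $M(s)=L$.
\end{proof}

\begin{example}
The following grammar for $\{\,a^nb^nc^n\mid n\geqslant1\,\}$
has both left recursion and $\eps$-rules.
\[
  S\to AB\AND DC,\quad
  A\to Aa\mid a,\quad
  B\to bBc\mid\eps,\quad
  C\to Cc\mid c,\quad
  D\to aDb\mid\eps
\]
Consider the primitive categories
$x=p_{a,A,B}$, $y=p_{a,D,C}$, $q=p_{b,bB,c}$ and $r=p_{a,aD,b}$.
With $i$ and $n$ ranging over positive integers, their meanings are
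\[
  M(x)=\{a^{i-1}b^nc^n\},\quad
  M(y)=\{a^{n-1}b^nc^i\},\quad
  M(q)=\{b^{n-1}c^n\},\quad
  M(r)=\{a^{n-1}b^n\}.
\]
All five leaves of the derivation below
satisfy the condition in~\eqref{E:axioms}.
\[
  \infer{s(abc)}{
    (s\SL(x\wedge y))(a) &
    \infer{(x\wedge y)(bc)}{
      \infer{x(bc)}{(x\SL q)(b) & q(c)} &
      \infer{y(bc)}{r(b) & (r\BS y)(c)}}}
\]
The concatenations $AB$ and $DC$ split the string
as $a\cdot bc$ and as $ab\cdot c$.
In each branch, the division is carried by the symbol just after the split.
\end{example}

\section{Computing the Axioms}\label{S:effective}

Condition~\eqref{E:axioms} determines a finite set of axioms,
but does not provide an algorithm for listing them.
To obtain one, it is enough to keep track of the tests
that the proof of Lemma~\ref{L:test} can produce.

\begin{corollary}
Given a conjunctive grammar for a language $L\subseteq\Sigma^+$,
one can effectively construct a conjunctive categorial grammar for $L$.
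\end{corollary}

\begin{proof}
Let $K(a,\alpha)$, for $a\in\Sigma$ and $\alpha\in F$,
be the least sets of tests with the following properties.
\begin{enumerate}
\setcounter{enumi}{-1}
\item
  If $a\in L(\alpha)$, then $\one\in K(a,\alpha)$.
\item
  If $\alpha=\beta\gamma$, then $p_{a,\beta,\gamma}\in K(a,\alpha)$.
\item
  If $\alpha=\beta\gamma$ or $\alpha=\gamma\beta$, with $\eps\in L(\gamma)$,
  then $K(a,\beta)\subseteq K(a,\alpha)$.
\item
  If $\alpha\to\beta_1\AND\dots\AND\beta_k$ is a rule
  and $\cC_i\in K(a,\beta_i)-\{\one\}$ for all $i$,
  then the conjunction of $\cC_1,\dots,\cC_k$, with repetitions deleted,
  is in $K(a,\alpha)$.
\end{enumerate}
There are finitely many propositions $\alpha(x)$
with $\alpha\in F$ and $|x|\leqslant1$,
and their derivations involve only propositions of the same kind.
So the conditions $a\in L(\alpha)$ and $\eps\in L(\gamma)$
are decided by applying inferences until nothing new appears.
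The finite sets $K(a,\alpha)$ are then computed in the same way.
Take the axioms
\begin{align*}
  &(s\SL\cD)(b),
    &&\text{for } \cD\in K(b,S),\\
  &\bigl((\cC\BS p_{a,\beta,\gamma})\SL\cD\bigr)(b),
    &&\text{for } \beta\gamma\in F,\ \cC\in K(a,\beta),\ \cD\in K(b,\gamma).
\end{align*}
Clause~0 corresponds to the case $w=\eps$ of Lemma~\ref{L:test},
and clauses~1--3 correspond to Cases~1--3.
The inclusions checked there show that
$a\,M(\cC)\subseteq L(\alpha)$ for every $\cC\in K(a,\alpha)$.
Hence the listed axioms are among those in~\eqref{E:axioms},
and soundness is retained.
Moreover, the test constructed in the lemma always lies in $K(a,\alpha)$,
so the completeness argument uses only the listed axioms.
\end{proof}

If the given grammar is context-free, then $k=1$ in clause~3,
and no conjunction occurs in the listed axioms.
Thus the same argument translates context-free grammars
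into basic categorial grammars with two divisions.

\section{Conclusion}

The equivalence of conjunctive grammars and conjunctive categorial grammars
has been derived from the definitions alone.
The substantial direction takes one induction on derivations in the given grammar
and one on the length of a string,
together with the remark that inference preserves truth.

The resulting axioms use categories of four shapes:
$p$, $p\SL\cD$, $\cC\BS p$ and $(\cC\BS p)\SL\cD$.
The construction of Kuznetsov and Okhotin avoids the third shape,
but neither their definition nor their theorem requires this,
and allowing it is what makes the parity of lengths irrelevant.
Both proofs use divisions in both directions.
Whether one direction suffices is a form of the question
of a Greibach normal form for conjunctive grammars,
which the present argument does not settle.

\end{document}
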